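\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\Min}{Min}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Colength and multiplicity along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Noetherian local ring $(R,\m)$ of positive dimension with equidimensional completion. Ma, Quy, and Smirnov showed that the ratio of multiplicity to colength, taken over integrally closed $\m$-primary ideals, has infimum $1$ exactly when $\widehat R$ is reduced at some minimal prime. We give a short proof that uses only classical multiplicity theory: both bounds are read off from the normalized branches of a curve. The proof shows that the infimum is always the least length of $\widehat R$ at a minimal prime. The same value is obtained for relative drops of multiplicity, over any residue field.
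\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m)$ denotes a Noetherian local ring of dimension $d\geq 1$. For an $\m$-primary ideal $I$ we write
\[
\eh(I)=\eh(I,R)=\lim_{n\to\infty}\frac{d!\,\ell(R/I^n)}{n^d}
\]
for its Hilbert--Samuel multiplicity, and we put $\eh(R)=\eh(\m)$. Two classical theorems describe what this number detects. By Nagata \cite[Theorem 40.6]{Nagata}, $R$ is regular if and only if $\widehat R$ is unmixed and $\eh(R)=1$. By Rees \cite{Rees}, if $\widehat R$ is equidimensional and $I\subseteq J$ are $\m$-primary ideals with $J\not\subseteq\overline I$, then $\eh(I)>\eh(J)$.

The ratio $\eh(I)/\ell(R/I)$ is bounded above by Lech's inequality \cite{Lech60}. When $\widehat R$ is equidimensional it is also bounded away from zero, as conjectured by St\"uckrad and Vogel and proved in \cite{KMQSY}. For integrally closed ideals, Ma, Quy, and Smirnov obtained the following sharp result \cite[Theorem B and Theorem 12]{MQS2}.

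\begin{theoremA*}[Ma--Quy--Smirnov]
Assume that $\widehat R$ is equidimensional. The equality
\[
\inf_{\sqrt I=\m,\ I=\overline I}\left\{\frac{\eh(I)}{\ell(R/I)}\right\}=1
\]
holds exactly when $\widehat R_P$ is a field for some minimal prime $P$ of $\widehat R$. If $\widehat R$ is unmixed, then the ratio takes the value $1$ at some such $I$ exactly when $R$ is regular.
\end{theoremA*}

Their proof has three parts. Ideals with ratio close to $1$ are constructed by induction on $d$, using Flenner's local Bertini theorem \cite{Flenner} and Lech's inequality. The necessity of the condition on $\widehat R_P$ is derived from the solution of the St\"uckrad--Vogel conjecture and a uniform comparison of lengths \cite[Theorems 2.4 and 4.4]{KMQSY}. Finally, the bound $\eh(I)\geq\ell(R/I)$ and its equality case are quoted from \cite[Corollary 12]{MQS1}. The bound itself has an elementary proof \cite[Theorem 6]{MQS1}, but the equality case is obtained through limit closure and big Cohen--Macaulay algebras.

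We prove all of Theorem A without any of these results. The argument is the same in every characteristic, and it identifies the infimum in all cases. Set
\[
\lambda(R)=\min\{\ell(\widehat R_P)\mid P\in\Min(\widehat R)\}.
\]

\begin{theoremB*}[=Theorem~\ref{thm: main}]
Assume that $\widehat R$ is equidimensional. As $I$ and $J$ run through the integrally closed $\m$-primary ideals,
\[
\inf_{I}\left\{\frac{\eh(I)}{\ell(R/I)}\right\}
=\inf_{I\subsetneq J}\left\{\frac{\eh(I)-\eh(J)}{\ell(J/I)}\right\}
=\lambda(R).
\]
The first infimum is attained if and only if $(\widehat R)_{\mathrm{red}}$ is regular.
\end{theoremB*}

For the second infimum, \cite[Theorem 13]{MQS2} gives the lower bound $1$ when $R/\m$ is perfect, and the upper bound $1$ when $\lambda(R)=1$.

The closest precedent for our lower bound is Watanabe's theorem \cite{Watanabe}, in the form of \cite[Proposition 4]{MQS2}. Over an algebraically closed residue field, it joins integrally closed $\m$-primary ideals $I\subseteq J$ by a chain of integrally closed ideals with quotients of length one. Rees's theorem then gives $\eh(I)-\eh(J)\geq\ell(J/I)$. The introduction of \cite{MQS1} points out that such chains, together with Nagata's theorem, settle the equality case, and leaves open how to make this approach work in general.

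We use an arbitrary maximal chain of integrally closed ideals, as in \cite[Section 2]{CDHZ}, and allow its steps to be long. The new observation is that each step $J/I$ embeds in $JV/IV$ for a single discrete valuation ring $V$. This ring is a normalized branch of a curve that computes both $\eh(I)$ and $\eh(J)$, so $\ell(JV/IV)$ appears as a term of $\eh(I)-\eh(J)$. Expressing multiplicities as sums of valuations is an old idea; compare \cite{ReesDegree}.

For the upper bound we contract ideals from a curve, as is done in \cite[Lemma 11]{MQS2}, but we choose the curve in one step. We isolate one of its branches by a parameter of the form $a^n+b$, a device taken from the proof of \cite[Theorem 2.8]{KMQSY}.

\section{Preliminaries}

An ideal $K\subseteq I$ is a \emph{reduction} of $I$ if $I^n=KI^{n-1}$ for some $n\geq1$, or equivalently if $I\subseteq\overline K$. Apart from the theorems of Nagata and Rees stated above, we rely on the following textbook facts.

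\begin{enumerate}
\item Intersections and preimages of integrally closed ideals are integrally closed, and so is every ideal of a discrete valuation ring (DVR). Hence an ideal and its reductions have the same extension to any DVR \cite[Chapter 1]{SH}.

\item An $\m$-primary ideal has the same multiplicity as its reductions. If $R/\m$ is infinite, it has a reduction generated by $d$ elements \cite[Proposition 11.2.1 and Section 8.3]{SH}.

\item Extension of $\m$-primary ideals to $\widehat R$, or to $R(t)=R[t]_{\m R[t]}$, preserves colength, multiplicity, and integral closedness. For $\widehat R$ it is a bijection on integrally closed ideals primary to the maximal ideal \cite[Lemmas 8.4.2 and 9.1.1]{SH}.

\item A complete local domain is catenary and has open regular locus \cite[Tag 07QW]{Stacks}. Its normalization is module-finite and local \cite[Theorem 4.3.4]{SH}.

\item (Additivity, \cite[Theorem 11.2.4]{SH}.) If $A$ is an equidimensional Noetherian local ring and $I$ is primary to its maximal ideal, then
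\[
\eh(I,A)=\sum_{P\in\Min(A)}\ell(A_P)\eh(I,A/P).
\]

\item (Associativity, \cite{Lech57}.) If $\ul x=x_1,\dots,x_{d-1}$ and $y$ form a system of parameters of $R$, then
\[
\eh((\ul x,y))=\sum_Q\eh((\ul x),R_Q)\eh((y),R/Q),
\]
where $Q$ runs through the minimal primes of $(\ul x)$ that have height $d-1$.
\end{enumerate}

\subsection*{Enlarging the residue field}
The usual passage to an infinite residue field is harmless for our lower bound.

\begin{lemma}\label{lem: residue}
If $R$ is complete and equidimensional, then $S=\widehat{R(t)}$ is equidimensional and $\lambda(S)\geq\lambda(R)$.
\end{lemma}

\begin{proof}
The minimal primes of $R(t)$ are the ideals $PR(t)$ with $P\in\Min(R)$, so $R(t)$ is equidimensional. By Cohen's structure theorem it is a quotient of a regular local ring. Its completion is therefore equidimensional \cite[Theorem 2.1.15]{BH}. By flatness, a minimal prime $P'$ of $S$ lies over a minimal prime $P$ of $R$, and $\ell(S_{P'})\geq\ell(R_P)$.
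\end{proof}

\subsection*{Curves cut out by parameters}
We first rewrite the associativity formula in terms of branches. Lengths of $V_Q$-modules below are always taken over $R$.

\begin{lemma}\label{lem: branches}
Let $R$ be complete and equidimensional, and let $\ul x=x_1,\dots,x_{d-1}$ be part of a system of parameters. For each minimal prime $Q$ of $(\ul x)$, let $V_Q$ be the normalization of $R/Q$ and put $m_Q=\eh((\ul x),R_Q)$. Then $V_Q$ is a DVR, the module $V_Q/(R/Q)$ has finite length, and
\begin{equation}\label{eq: weights}
m_Q=\sum_{P\in\Min(R),\ P\subseteq Q}\ell(R_P)\eh((\ul x),(R/P)_Q)\ \geq\ \lambda(R).
\end{equation}
If $y\in\m$ lies in none of these primes $Q$, then
\begin{equation}\label{eq: branches}
\eh((\ul x,y))=\sum_Q m_Q\,\ell(V_Q/yV_Q).
\end{equation}
\end{lemma}

\begin{proof}
We have $\dim R/Q=1$, so the claims about $V_Q$ follow from (4). Catenarity gives $\dim (R/P)_Q=d-1$ for each minimal prime $P\subseteq Q$. Thus $Q$ has height $d-1$, and \eqref{eq: weights} is additivity in $R_Q$. Since $V_Q/(R/Q)$ has finite length, $\eh((y),R/Q)=\eh((y),V_Q)=\ell(V_Q/yV_Q)$. Now \eqref{eq: branches} is the associativity formula.
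\end{proof}

The next lemma provides one curve that serves for two ideals. Its proof is the usual change of variables from Noether normalization.

\begin{lemma}\label{lem: two reductions}
Suppose that $R/\m$ is infinite. Given an $\m$-primary ideal $I$ and $f\in\m$, there are elements $\ul x=x_1,\dots,x_{d-1}$, $y$, and $z$ such that $(\ul x,y)$ is a reduction of $I$ and $(\ul x,z)$ is a reduction of $I+(f)$.
\end{lemma}

\begin{proof}
Take a reduction $(a_1,\dots,a_{d-1},y)$ of $I$. Then $K=(a_1,\dots,a_{d-1},f,y)$ is a reduction of $I+(f)$. There are $\binom{n+d}{d}$ monomials of degree $n$ in these $d+1$ generators, while
\[
\ell(K^n/\m K^n)\leq\ell(K^n/K^{n+1})=O(n^{d-1}).
\]
So some form $F$ over $R$, of degree $n\geq 1$ and nonzero modulo $\m$, satisfies $F(a_1,\dots,a_{d-1},f,y)\in\m K^n$. Because $R/\m$ is infinite, we can choose $c_1,\dots,c_d\in R$ with $F(c_1,\dots,c_d,1)$ a unit.

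Put $x_i=a_i-c_iy$ and $z=f-c_dy$. Then $(\ul x,y)=(a_1,\dots,a_{d-1},y)$ and $K=(\ul x,z,y)$. Substituting into $F$ gives
\[
F(c_1,\dots,c_d,1)\,y^n\in(\ul x,z)K^{n-1}+\m K^n.
\]
Since $K^n=(\ul x,z)K^{n-1}+(y^n)$, Nakayama's lemma yields $K^n=(\ul x,z)K^{n-1}$.
\end{proof}

\section{Multiplicity and colength}

In this section $\widehat R$ is equidimensional.

\subsection{The lower bound}
The following inequality is the heart of the proof.

\begin{lemma}\label{lem: lower}
If $I\subseteq J$ are integrally closed $\m$-primary ideals, then
\[
\eh(I)-\eh(J)\geq\lambda(R)\,\ell(J/I).
\]
\end{lemma}

\begin{proof}
By (3) and Lemma~\ref{lem: residue}, we may take $R$ to be complete with infinite residue field. Both sides are additive along chains, and $J/I$ has finite length. So we may assume that $I\subsetneq J$ and that no integrally closed ideal lies strictly between them.

Pick $f\in J\setminus I$. Then $J=\overline{I+(f)}$, so Lemma~\ref{lem: two reductions} gives reductions $(\ul x,y)$ of $I$ and $(\ul x,z)$ of $J$. For each minimal prime $Q$ of $(\ul x)$ we have $IV_Q=yV_Q$ and $JV_Q=zV_Q$ by (1). Applying \eqref{eq: branches} to $y$ and to $z$ and subtracting, we get
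\begin{equation}\label{eq: drop}
\eh(I)-\eh(J)=\sum_Q m_Q\,\ell(JV_Q/IV_Q).
\end{equation}
The left side is positive by Rees's theorem. Hence $JV_Q\neq IV_Q$ for some $Q$.

For this $Q$, consider the map $J\to JV_Q/IV_Q$. Its kernel is the intersection of $J$ with the preimage of $IV_Q$, so it is an integrally closed ideal. It contains $I$ and is different from $J$. By our assumption it equals $I$. Thus $J/I$ embeds in $JV_Q/IV_Q$, and \eqref{eq: drop} and \eqref{eq: weights} give
\[
\eh(I)-\eh(J)\geq m_Q\,\ell(JV_Q/IV_Q)\geq\lambda(R)\,\ell(J/I).\qedhere
\]
\end{proof}

\subsection{The upper bound}
We now find a branch whose weight $m_Q$ is exactly $\lambda(R)$, and we make it dominate the sum \eqref{eq: branches}.

\begin{lemma}\label{lem: upper}
There are a constant $C$ and integrally closed $\m$-primary ideals $I_n$, $n\geq1$, such that $\ell(R/I_n)\to\infty$ and
\[
\eh(I_n)\leq\lambda(R)\,\ell(R/I_n)+C.
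\]
\end{lemma}

\begin{proof}
By (3) we may take $R$ to be complete. Fix a minimal prime $P$ with $\ell(R_P)=\lambda(R)$. By (4) there is $g\in\m\setminus P$ that lies in all other minimal primes and for which $(R/P)_g$ is regular. Complete $g$ to a system of parameters $g,g_2,\dots,g_d$ of $R/P$, and let $Q$ be a minimal prime of $P+(g_2,\dots,g_d)$. Then $\dim R/Q=1$ and $g\notin Q$. Consequently $P$ is the only minimal prime inside $Q$, and $A=(R/P)_Q$ is regular of dimension $d-1$. Let $\n$ be the maximal ideal of $A$.

Choose $x_1,\dots,x_{d-1}\in Q$ successively, with $x_i$ outside
\begin{itemize}
\item the preimage in $R$ of $\n^2+(x_1,\dots,x_{i-1})A$, and
\item the minimal primes $\mathfrak p$ of $(x_1,\dots,x_{i-1})$ with $\dim R/\mathfrak p=d-i+1$.
\end{itemize}
None of these ideals contains $Q$, because $\n$ needs $d-1$ generators and $d-i+1>\dim R/Q$. All but one of them are prime, so prime avoidance allows the choice. The resulting sequence $\ul x$ is part of a system of parameters of $R$ and generates $\n$. Hence $Q$ is a minimal prime of $(\ul x)$, and $m_Q=\lambda(R)$ by \eqref{eq: weights}.

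Let $Q_1,\dots,Q_s$ be the other minimal primes of $(\ul x)$, if there are any. Choose
\[
a\in(\m\cap Q_1\cap\dots\cap Q_s)\setminus Q,
\qquad
b\in Q\setminus(Q_1\cup\dots\cup Q_s).
\]
The element $a^n+b$ is congruent to $a^n$ modulo $Q$ and to $b$ modulo each $Q_j$. In particular, it completes $\ul x$ to a system of parameters. Write $V=V_Q$, and let $I_n$ be the preimage of $a^nV$ in $R$. This is a proper integrally closed ideal containing $(\ul x,a^n+b)$. By \eqref{eq: branches},
\[
\eh(I_n)\leq\eh((\ul x,a^n+b))=\lambda(R)\,\ell(V/a^nV)+C_1,
\]
where $C_1=\sum_j m_{Q_j}\ell(V_{Q_j}/bV_{Q_j})$ does not depend on $n$.

The cokernel of the injection $R/I_n\to V/a^nV$ is a quotient of $V/(R/Q)$, which has finite length $C_2$. Therefore
\[
\ell(R/I_n)\geq\ell(V/a^nV)-C_2\longrightarrow\infty,
\]
and we may take $C=C_1+\lambda(R)C_2$.
\end{proof}

\subsection{Infima}
It remains to combine the two bounds.

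\begin{theorem}\label{thm: main}
Assume that $\widehat R$ is equidimensional. As $I$ and $J$ run through the integrally closed $\m$-primary ideals,
\[
\inf_{I}\left\{\frac{\eh(I)}{\ell(R/I)}\right\}
=\inf_{I\subsetneq J}\left\{\frac{\eh(I)-\eh(J)}{\ell(J/I)}\right\}
=\lambda(R).
\]
The first infimum is attained if and only if $\eh(R)=\lambda(R)$, and this happens if and only if $(\widehat R)_{\mathrm{red}}$ is regular.
\end{theorem}

\begin{proof}
Additivity gives
\begin{equation}\label{eq: additivity}
\eh(R)=\sum_{P\in\Min(\widehat R)}\ell(\widehat R_P)\eh(\widehat R/P)\geq\lambda(R).
\end{equation}
Together with Lemma~\ref{lem: lower} for $J=\m$, this shows that
\begin{equation}\label{eq: defect}
\eh(I)-\lambda(R)\,\ell(R/I)\ \geq\ \eh(R)-\lambda(R)\ \geq\ 0.
\end{equation}
By \eqref{eq: defect} and Lemma~\ref{lem: lower}, both infima are at least $\lambda(R)$. They are at most $\lambda(R)$, as one sees by taking $I=I_n$ from Lemma~\ref{lem: upper} and $J=\m$, and letting $n\to\infty$.

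By \eqref{eq: defect}, the first infimum is attained if and only if it is attained at $\m$, that is, if and only if $\eh(R)=\lambda(R)$. By \eqref{eq: additivity}, this says that $\widehat R$ has a single minimal prime $P$ and that $\eh(\widehat R/P)=1$. By Nagata's theorem, this is equivalent to the regularity of $(\widehat R)_{\mathrm{red}}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The infimum equals $\lambda(R)$, and $\lambda(R)=1$ means that $\widehat R_P$ is a field for some minimal prime $P$. If the ratio takes the value $1$, then Theorem~\ref{thm: main} forces $\eh(R)=\lambda(R)=1$. When $\widehat R$ is unmixed, Nagata's theorem then shows that $R$ is regular. Conversely, in a regular ring the ratio is $1$ at $I=\m$.
\end{proof}

\begin{remark}
The last assertion of \cite[Theorem 12]{MQS2} is phrased in terms of the infimum being achieved. It refers to the value $1$, as in our statement of Theorem A, and this restriction is needed. For a field $k$, the ring $k[[u,v]]/(u^2)$ is unmixed and not regular, and its infimum $2$ is attained at the maximal ideal.
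\end{remark}

We close with an example in which a step of the chain in Lemma~\ref{lem: lower} has length greater than one and the inequality is sharp.

\begin{example}
In $R=\mathbb R[[u,v]]$, take $I=(u^2+v^2)+\m^3$ and $J=\m^2$. Over $\mathbb C$, in the coordinates $\alpha=u+iv$ and $\beta=u-iv$, the ideal $I$ becomes the integrally closed monomial ideal $(\alpha\beta,\alpha^3,\beta^3)$. So $I$ is integrally closed and $\eh(I)=6$. Since $u^2+v^2$ is irreducible over $\mathbb R$, any ideal $K$ with $I\subsetneq K\subseteq J$ contains two coprime quadratic forms and is thus a reduction of $J$. Hence no integrally closed ideal lies strictly between $I$ and $J$, and $\ell(J/I)=2=\eh(I)-\eh(J)$.
\end{example}

\end{document}
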